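\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\D{\mathbb D}\def\X{\mathbb X}\def\M{\mathbb M}
\def\Gt{{\bf t}}\def\Gn{{\bf n}}\def\Gb{{\bf b}}\def\Ge{{\bf e}}
\def\GR{{\bf R}}\def\GI{{\bf I}_3}\def\GA{{\bf A}}
\def\cS{{\cal S}}\def\cE{{\cal E}}\def\cN{{\cal N}}\def\cV{{\cal V}}\def\cU{{\cal U}}
\def\cL{{\cal L}}\def\cD{{\cal D}}\def\cH{{\cal H}}\def\cT{{\cal T}}\def\cJ{{\cal J}}
\def\eps{\varepsilon}

\begin{document}
\title{A HIERARCHY OF LIMIT MODELS FOR STRUCTURES MADE OF STRAIGHT RODS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nonlinearly elastic structure made of straight rods of radius $\delta$, with an arbitrary skeleton, at energies of order $\delta^{2\kappa}$. Blanchard and Griso studied $1<\kappa\le2$ and left the case $\kappa>2$ open. We determine the limit of the rescaled infimum of the energy for every $\kappa>2$. It is governed by iterated tensile self-stresses of the skeleton, and it can change only at the exponents $2+1/(2^{j+1}-1)$, $j\ge0$. For $3/2<\kappa<2$, couples applied at the knots produce a second sequence of thresholds, $2-1/(2^{j+1}+1)$. Every threshold of both sequences occurs.
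\end{abstract}

\section{Introduction}

Let $\cS_\delta$ be an elastic body made of finitely many straight rods of radius $\delta$, welded together and clamped at some extremities. Its skeleton $\cS$ is a graph which may contain cycles. We apply the body forces $f_{\kappa,\delta}$ introduced by Blanchard and Griso \cite{BG}, we denote by $m_{\kappa,\delta}$ the infimum of the total energy, and we look for
$$m_\kappa=\lim_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}.$$
In \cite{BG} this limit is studied for $1<\kappa\le2$, and the case $\kappa>2$ is postponed. We know of no later treatment of that case for a general skeleton.

For one rod clamped at one end, all $\kappa>2$ lead to the linear bending-torsion model. For a structure this is false, for the following reason. A rod which bends brings its ends closer together, by an amount that we call its slack. Some rods cannot get any slack unless the material is stretched; they form the first level of the skeleton. A strain $\eta$ lets their nodes move sideways by $\eta^{1/2}$. This gives a slack $\eta^{1/2}$ to the rods of a second level, whose nodes may then move by $\eta^{1/4}$, and so on. The available strain is $\eta=\delta^{\kappa-1}$, while the slack asked for by the loads is $\delta^{2|\kappa-2|}$. Comparing the latter with $\eta^{2^{-j}}$ gives the exponents
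\begin{equation}\label{thr}
\kappa_j^+=2+\frac1{2^{j+1}-1}=3,\ \frac73,\ \frac{15}7,\ldots,\qquad
\kappa_j^-=2-\frac1{2^{j+1}+1}=\frac53,\ \frac95,\ \frac{17}9,\ldots
\end{equation}

Our main result, Theorem \ref{Tplus}, gives $m_\kappa$ for every $\kappa>2$, with no rigidity or nondegeneracy assumption on the skeleton. The model is linear for $\kappa>3$ and of von K\'arm\'an type for $\kappa=3$. Between two consecutive exponents $\kappa_j^+$ it is the linear energy under quadratic constraints. At $\kappa_j^+$ it contains an additional term, homogeneous of degree $2^{j+2}$ in the displacement.

We also complete the range $1<\kappa<2$. The functional of \cite[Theorem 8.1]{BG} involves the values at the knots of a matrix field which is only square integrable, so it is not defined when the junctions carry couples. Theorem \ref{Tminus} recovers that result when these loads vanish, and gives the limit in their presence for $3/2<\kappa<2$. The rotations of the knots are then independent unknowns, and boundary layers contribute to the energy at the exponents $\kappa_j^-$. For $\kappa<3/2$ these loads give $m_\kappa=-\infty$ (Proposition \ref{Pinf}). Together with \cite[Theorem 9.1]{BG} for $\kappa=2$, this determines $m_\kappa$ for all $\kappa>1$ with one exception: we do not treat $\kappa=3/2$ when some junction load $G_A$ in \eqref{forces} is nonzero.

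\vskip 1mm
For a single rod, the limit models are derived in \cite{MM1}, \cite{MM2}, \cite{BG2} and \cite{Sc} from the rigidity theorem of \cite{FJM}. We use the method of these papers to pass from three dimensions to one. Junctions are treated in \cite{Gr} in linear elasticity, and in \cite{BG}, \cite{TV} for $\kappa=2$. Quadratic constraints at intermediate scalings appear for plates in \cite{FJM2}. Lewicka and Pakzad \cite{LP} conjectured an infinite hierarchy of models for shells; our result is an analogue for rod structures. The levels are an instance of facial reduction \cite{BW}, which Connelly and Gortler \cite{CG} applied to frameworks through iterated stresses; see \cite{Co} and \cite{RW} for tensile stresses and their duality with motions. The exponents $2^{-j}$ are those of Sturm's error bound \cite{St}. Boundary layers of a straightened elastica are analyzed in \cite{Mi}.

\vskip 1mm
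Section 2 describes the geometry and the levels. In Section 3 we recall the decomposition of \cite{BG} and estimate it level by level. Section 4 introduces the energy and reduces it to the skeleton. Section 5 computes the cost of a slack. Sections 6 and 7 deal with $\kappa>2$ and $1<\kappa<2$, and Section 8 shows that the thresholds occur. Three one-dimensional constructions are gathered in an appendix.

\section{Geometry and notations.}

\subsection{The rod structure.}
Euclidean and Frobenius norms are denoted $|\cdot|$. For $k\in\R^3$, $\GA_k$ is the matrix of $x\mapsto k\land x$.

The skeleton $\cS\subset\R^3$ is a connected finite union of closed segments, the edges, any two of which are disjoint or meet only at a common end. (We cut the segments of \cite{BG} at their knots.) The set of edges is $\cE$ and the set of their ends, the nodes, is $\cN$. The nodes which belong to several edges are the knots and form the set ${\cal K}$. We fix a nonempty set $\Gamma_0\subset\cN\setminus{\cal K}$ of clamped nodes.

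An edge $e$ goes from $e^-$ to $e^+$. It has length $L_e$, a direct orthonormal frame $(\Gt_e,\Gn_e,\Gb_e)$, and the parametrization $\varphi(s)=e^-+s\Gt_e$. We often omit the index $e$. A prime is a derivative in $s$. The fields in $H^1(\cS)$ are $H^1$ on each edge and continuous at the nodes.

Let $\omega$ be the unit disc. The rod ${\cal P}_{e,\delta}$ is the set of points $\varphi(s)+y$, where $0<s<L_e$ and $y=y_2\Gn_e+y_3\Gb_e$ with $(y_2,y_3)\in\delta\omega$. We write $Y=y/\delta$. The structure is
$$\cS_\delta=\bigcup_{e\in\cE}{\cal P}_{e,\delta}\ \cup\bigcup_{A\in{\cal K}}B(A;\delta).$$
The junction $A+\delta\cJ_A$ at a knot $A$ consists of $B(A;\delta)$ and of the portions of the rods at arc length less than $\rho_0\delta$ from $A$. The constant $\rho_0$ is so large that, for small $\delta$, the rods overlap only in the junctions. The set $\D_\delta$ consists of the $v\in H^1(\cS_\delta;\R^3)$ equal to the identity $I_d$ on the cross-sections at the points of $\Gamma_0$.

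\subsection{The levels of the skeleton.}
For $u:\cN\to\R^3$ we set
$$[u]_e=u(e^+)-u(e^-),\qquad D_eu=\Gt_e\cdot[u]_e.$$

\begin{definition}
Let $\cN_0=\Gamma_0$, and let $\X_i$ be the space of the $u:\cN\to\R^3$ which vanish on $\cN_i$. For $i\ge1$, a {\bf tension of rank $i$} is a family of numbers $\sigma_e\ge0$, indexed by the edges outside $\cE_1\cup\dots\cup\cE_{i-1}$, such that
$$\sum_e\sigma_eD_eu=0\qquad\hbox{for all }u\in\X_{i-1}.$$
The set $\cE_i$ of edges of {\bf level $i$} consists of the edges on which some tension of rank $i$ is positive. The set $\cN_i$ is the union of $\cN_{i-1}$ and of the ends of these edges.
\end{definition}

If $\cE_i$ is empty, so are all the following sets. The number $d\ge0$ of nonempty levels is the {\bf depth} of the skeleton. The remaining edges have level $\infty$. For $i\ge1$ we set
$$\M_i=\{w\in\X_{i-1}\;|\;D_ew=0\hbox{ for all }e\in\cE_i\}.$$

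\begin{lemma}\label{Llev}
Let $i\ge1$.

(a) There is a tension $\sigma^i$ of rank $i$ which is positive exactly on $\cE_i$.

(b) Every node of $\cN_i\setminus\cN_{i-1}$ is joined to $\cN_{i-1}$ by edges of $\cE_i$.

(c) There is $z^i\in\M_i$ such that $D_ez^i\le-1$ for every edge of level $>i$.
\end{lemma}
\begin{proof}
For (a), add one tension for each edge of $\cE_i$. Suppose that a connected component of the union of the edges of $\cE_i$ misses $\cN_{i-1}$. Let $u(A)=A$ at its nodes and $u=0$ elsewhere. Then $u\in\X_{i-1}$ and $\sum\sigma^i_eD_eu>0$, which is impossible. This proves (b).

Let $e_0$ have level $>i$. The linear form $-D_{e_0}$ on $\X_{i-1}$ is not a nonnegative combination of the forms $D_e$ of the edges of level $\ge i$. Farkas' lemma gives $z\in\X_{i-1}$ with $D_ez\le0$ for all these edges and $D_{e_0}z<0$. By (a), $z\in\M_i$. Adding suitable multiples of these fields gives (c).
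\end{proof}

\subsection{The scales.}
Let $\kappa>1$, $\kappa\ne2$. We set
$$\eta=\delta^{\kappa-1},\qquad\eta_i=\eta^{2^{-i}},\qquad\tau=\delta^{2|\kappa-2|},\qquad\eps=\min(1,\delta^{\kappa-2}).$$
Let $j=j(\kappa)$ be the least integer $j\ge0$ such that $\kappa\notin\,]\kappa_j^-,\kappa_j^+[$. We call $\kappa$ {\bf critical} if $\kappa=\kappa_j^\pm$. We set $\Lambda_\kappa=1$ in that case and $\Lambda_\kappa=0$ otherwise. By \eqref{thr}, as $\delta\to0$,
\begin{equation}\label{scales}
\tau/\eta_j\longrightarrow\Lambda_\kappa,\qquad\eta_{j-1}/\tau\longrightarrow0\quad\hbox{if }j\ge1,
\end{equation}
and $\tau=\eta_j$ when $\kappa$ is critical.

\section{Decomposition of the deformations and estimates.}

Consider a pair $(\cV,\GR)\in H^1(\cS;\R^3)\times H^1(\cS;SO(3))$ with $\cV=\varphi$ and $\GR=\GI$ on $\Gamma_0$. We define its curvature $k$ and its strain $Z$ by
$$\GR^T\GR'=\GA_k,\qquad\cV'=\GR(\Gt+Z).$$
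The pair is {\bf elementary} if $k$ and $Z$ vanish within arc length $\rho_0\delta$ of the knots. It then defines a deformation $v^{el}\in\D_\delta$, equal to $\cV(s)+\GR(s)y$ in the rods and to $\cV(A)+\GR(A)(x-A)$ in the junctions. We write $\cD(v)=\|{\rm dist}(\nabla v,SO(3))\|_{L^2(\cS_\delta)}$.

\begin{theorem}[{\cite[Theorem 3.3 and Section 4]{BG}}]\label{Tdec}
For every $v\in\D_\delta$ there is an elementary pair such that, with $\overline v=v-v^{el}$,
$$\frac1\delta\|\overline v\|_{L^2(\cS_\delta)}+\|\nabla\overline v\|_{L^2(\cS_\delta)}+\sum_e\|\nabla v-\GR\|_{L^2({\cal P}_{e,\delta})}+\delta^2\|k\|_{L^2(\cS)}+\delta\|Z\|_{L^2(\cS)}\le C\cD(v).$$
The constant does not depend on $\delta$.
\end{theorem}

Integration from $\Gamma_0$ gives
\begin{equation}\label{korn}
\|\cV-\varphi\|_{L^\infty}+\|\GR-\GI\|_{L^\infty}\le C\min\big(\delta^{-2}\cD(v),\,1+\delta^{-1}\cD(v)\big).
\end{equation}
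Better estimates hold on the edges of finite level. Let $u\in\X_0$ be the restriction of $\cV-\varphi$ to $\cN$. We define the slack $S_e$ and the rescaled elongation $\zeta_e$ by
$$S_e=\int_e(1-\Gt\cdot\GR\Gt)=\frac12\int_e|\GR\Gt-\Gt|^2,\qquad\zeta_e=\frac1\eta\int_e\Gt\cdot\GR Z.$$
We have $[u]_e=\int_e(\GR\Gt-\Gt)+\int_e\GR Z$. Hence, if $\cD(v)\le C\delta^\kappa$,
\begin{equation}\label{H}
D_eu+S_e=\eta\zeta_e,\qquad|\zeta_e|\le C,\qquad|[u]_e|\le\sqrt{2L_eS_e}+C\eta.
\end{equation}

\begin{lemma}\label{Lerr}
Let $0\le\eta\le1$, $u\in\X_0$ and $S_e\ge0$ satisfy \eqref{H} on every edge. Then for $i\ge1$
$$S_e\le C\eta_{i-1}\quad\hbox{on }\cE_i,\qquad|u|\le C\eta_i\quad\hbox{on }\cN_i.$$
\end{lemma}
\begin{proof}
Assume that $|u|\le C\eta_{i-1}$ on $\cN_{i-1}$, which is true for $i=1$. Since $\sigma^i$ is a tension, $\sum\sigma^i_eD_eu$ is a linear function of the values of $u$ on $\cN_{i-1}$. So \eqref{H} gives $\sum\sigma_e^iS_e\le C\eta_{i-1}$. Then $|[u]_e|\le C\eta_i$ on $\cE_i$, and Lemma \ref{Llev}(b) completes the induction.
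\end{proof}

\section{Elastic structure.}

\subsection{The energy and the forces.}
The assumptions are those of \cite{BG}. The function $W$ is continuous on the symmetric matrices, with
\begin{equation}\label{HW}
W(E)\ge c|E|^2,\qquad W(E)=Q(E)+o(|E|^2)\quad\hbox{as }E\to0,
\end{equation}
where $c>0$ and $Q$ is a quadratic form. We extend $Q$ by $Q(M)=Q(\frac12(M+M^T))$. We set $\widehat W(F)=W(\frac12(F^TF-\GI))$ if $\det F>0$, and $\widehat W(F)=+\infty$ otherwise. Then $\widehat W(F)\ge\frac c4\,{\rm dist}(F,SO(3))^2$.

Let $\kappa'=2\kappa-2$ if $\kappa\le2$ and $\kappa'=\kappa$ if $\kappa\ge2$. We are given $f,g^{(\Gn)},g^{(\Gb)}\in L^2(\cS;\R^3)$ and $F_A,G_A\in L^2(\cJ_A;\R^3)$ with $\int G_A=0$. The forces are
\begin{equation}\label{forces}
f_{\kappa,\delta}(x)=\begin{cases}
\delta^{\kappa'-1}F_A\big(\frac{x-A}\delta\big)+\delta^{\kappa'-2}G_A\big(\frac{x-A}\delta\big)&\hbox{in the junction at }A,\\[1mm]
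\delta^{\kappa'}f(s)+\delta^{\kappa'-2}\big(y_2g^{(\Gn)}(s)+y_3g^{(\Gb)}(s)\big)&\hbox{elsewhere.}
\end{cases}
\end{equation}
We set
$$J_{\kappa,\delta}(v)=\int_{\cS_\delta}\widehat W(\nabla v)-\int_{\cS_\delta}f_{\kappa,\delta}\cdot(v-I_d),\qquad m_{\kappa,\delta}=\inf_{\D_\delta}J_{\kappa,\delta}\le0.$$
Except in Proposition \ref{Pinf}, we assume that
\begin{equation}\label{A}
\kappa>3/2\qquad\hbox{or}\qquad G_A=0\hbox{ for every knot }A.
\end{equation}
For a vector field $\cU$, a matrix field $M$ and matrices $M_A$ we set\footnote{The factor $1/4$ comes from $\int_\omega Y_2^2=\pi/4$. It is printed as $1/3$ in the arXiv version of \cite{BG}, to which all our citations of that paper refer.}
$$\begin{aligned}
\cL_0(\cU,M)&=\sum_e\pi\int_e\Big(f\cdot\cU+\frac14g^{(\Gn)}\cdot M\Gn+\frac14g^{(\Gb)}\cdot M\Gb\Big)+\sum_{A\in{\cal K}}\cU(A)\cdot\int_{\cJ_A}F_A,\\
\cL_1\big((M_A)\big)&=\sum_{A\in{\cal K}}\int_{\cJ_A}G_A(z)\cdot M_Az\,dz.
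\end{aligned}$$
For continuous $M$ we write $\cL(\cU,M)=\cL_0(\cU,M)+\cL_1((M(A)))$.

\begin{lemma}\label{Lforce}
Let $v=v^{el}+\overline v$ with $\|\cV-\varphi\|_{L^\infty}+\|\GR-\GI\|_{L^\infty}\le C\eps$ and $\|\overline v\|_{L^2}\le C\delta^{\kappa+1}$. Then
\begin{equation}\label{work}
\frac1{\delta^{2\kappa}}\int_{\cS_\delta}f_{\kappa,\delta}\cdot(v-I_d)=\frac1\eps\cL(\cV-\varphi,\GR-\GI)+o(1).
\end{equation}
If $J_{\kappa,\delta}(v)\le0$, then $\cD(v)\le C\delta^\kappa$ and \eqref{work} holds for the decomposition of Theorem \ref{Tdec}.
\end{lemma}
\begin{proof}
The $L^2$ norm of $f_{\kappa,\delta}$ is $O(\delta^{\kappa'-1/2})$, and it is $O(\delta^{\kappa'})$ if all $G_A$ vanish. By \eqref{A} it is therefore $o(\delta^{\kappa-1})$. Integrating over the cross-sections and the junctions gives
$$\begin{aligned}
\Big|\int f_{\kappa,\delta}\cdot(v-I_d)-\delta^{\kappa'+2}\cL(\cV-\varphi,\GR-\GI)\Big|\le{}&C\delta^{\kappa'+5/2}\big(\|\cV-\varphi\|_{L^\infty}+\|\GR-\GI\|_{L^\infty}\big)\\&+o(\delta^{\kappa-1})\|\overline v\|_{L^2}.
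\end{aligned}$$
Since $\delta^{\kappa'+2}\eps=\delta^{2\kappa}$, we get \eqref{work}. For any $v\in\D_\delta$, Theorem \ref{Tdec} and \eqref{korn} bound the work of the forces by $C(\delta^{2\kappa}+\delta^\kappa\cD(v))$. The coercivity of $\widehat W$ gives the last assertion.
\end{proof}

In particular $m_{\kappa,\delta}/\delta^{2\kappa}$ is bounded.

\subsection{Reduction to the skeleton.}
For $k,Z\in\R^3$ we have
\begin{equation}\label{cell}
\min_{\psi\in H^1(\omega;\R^3)}\int_\omega Q\Big((Z+k\land Y)\otimes\Gt_e+\frac{\partial\psi}{\partial Y_2}\otimes\Gn_e+\frac{\partial\psi}{\partial Y_3}\otimes\Gb_e\Big)=q_e(k)+a_e(Z\cdot\Gt_e)^2,
\end{equation}
where $q_e$ is a positive definite quadratic form and $a_e>0$. Indeed, by Korn's inequality the minimum is attained at some $\psi$ which is linear in $(k,Z)$. Subtracting $(Z\cdot Y)\Gt_e$ from $\psi$ removes the part of $Z$ orthogonal to $\Gt_e$. The change $\psi(Y)\to-\psi(-Y)$ shows that the minimum is even in $k$. If the minimum is zero, the $\Gt\Gt$ entry gives $Z\cdot\Gt=0$ and $k\land\Gt=0$. The $\Gt\Gn$ and $\Gt\Gb$ entries then show that $k\land Y$ is a gradient, so $k=0$.

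The next two lemmas are the usual estimates for a rod (compare \cite{MM1}, \cite{BG2}), in a form which allows boundary layers.

\begin{lemma}\label{Llow}
Let $\cD(v_\delta)\le C\delta^\kappa$, and decompose $v_\delta$ by Theorem \ref{Tdec}. Let $I$ be a bounded interval which $\sigma\mapsto s_\delta+\ell_\delta\sigma$ maps onto $I_\delta\subset\,]0,L_e[$. Assume that $\delta/\ell_\delta\to0$, that $\alpha=\eta\ell_\delta^{-1/2}\to0$, and that
$$\alpha^{-1}(\delta k_\delta,Z_\delta)(s_\delta+\ell_\delta\,\cdot)\rightharpoonup(k,Z)\quad\hbox{weakly in }L^2(I).$$
Then
$$\liminf_{\delta\to0}\frac1{\delta^{2\kappa}}\int_{I_\delta\times\delta\omega}\widehat W(\nabla v_\delta)\ge\int_I\big(q_e(k)+a_e(Z\cdot\Gt)^2\big).$$
\end{lemma}
\begin{proof}
We use the variables $(\sigma,Y)$ and note that $\delta^{2\kappa}=\alpha^2\ell_\delta\delta^2$. By Theorem \ref{Tdec}, $H_\delta=(\GR_\delta^T\nabla v_\delta-\GI)/\alpha$ is bounded in $L^2(I\times\omega)$, and $\psi_\delta=\GR_\delta^T\overline v_\delta/(\delta\alpha)$ is bounded in $L^2(I;H^1(\omega))$. We have
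$$H_\delta\Gt=\frac{Z_\delta+\delta k_\delta\land Y}\alpha+\delta k_\delta\land\psi_\delta+\frac\delta{\ell_\delta}\frac{\partial\psi_\delta}{\partial\sigma},\qquad H_\delta\Gn=\frac{\partial\psi_\delta}{\partial Y_2},\qquad H_\delta\Gb=\frac{\partial\psi_\delta}{\partial Y_3}.$$
The last two terms of $H_\delta\Gt$ tend to $0$ as distributions. So every weak limit of $H_\delta$ has the form which appears in \eqref{cell}.

On the set where $|H_\delta|\le\alpha^{-1/2}$, \eqref{HW} gives $\alpha^{-2}\widehat W(\nabla v_\delta)\ge Q(H_\delta)-o(1)|H_\delta|^2$. The complement of this set has measure $O(\alpha)$, so replacing $H_\delta$ by $0$ there does not change its weak limits. The result follows from the convexity of $Q$.
\end{proof}

\begin{lemma}\label{Lup}
Let $(\cV_\delta,\GR_\delta)$ be elementary pairs, smooth on each edge, with $\|\cV_\delta-\varphi\|_{L^\infty}+\|\GR_\delta-\GI\|_{L^\infty}\le C\eps$. Assume that $P_\delta=(\delta k_\delta,Z_\delta)$ vanishes near $\Gamma_0$ and that
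$$\|P_\delta\|_{L^\infty}+\delta\|P'_\delta\|_{L^\infty}\to0,\qquad\|P_\delta\|_{L^2}\le C\eta,\qquad\delta\|P_\delta'\|_{L^2}=o(\eta).$$
Then
$$\limsup_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}\le\limsup_{\delta\to0}\Big\{\frac1{\eta^2}\sum_e\int_e\big(q_e(\delta k_\delta)+a_e(Z_\delta\cdot\Gt)^2\big)-\frac1\eps\cL(\cV_\delta-\varphi,\GR_\delta-\GI)\Big\}.$$
\end{lemma}
\begin{proof}
Let $\mu>0$. By density there are $\Xi_e\in C^\infty(\overline\omega;\R^{3\times6})$ such that, for every $P=(k,Z)$, the field $\psi=\Xi_eP$ attains \eqref{cell} up to $\mu|P|^2$. Set $v_\delta=v_\delta^{el}+\delta\GR_\delta\Xi_e(Y)P_\delta$. This deformation belongs to $\D_\delta$ and is rigid in the junctions. In the rods, $\GR_\delta^T\nabla v_\delta-\GI$ is the matrix in \eqref{cell} associated with $P_\delta$ and $\Xi_eP_\delta$, up to an error $O(\delta|P'_\delta|+|P_\delta|^2)$. It tends to $0$ uniformly, so $\det\nabla v_\delta>0$, and the error is $o(\eta)$ in $L^2(]0,L_e[\times\omega)$. We apply \eqref{HW} and \eqref{work}, and then let $\mu\to0$.
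\end{proof}

\section{The cost of a slack.}

We define functions $\Psi_i$ on $\R^{\cE_{i+1}}$ for $i\ge0$, and $\Phi_i$ on $\M_i$ for $i\ge1$, by
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_0(S)&=\inf_{w\in\X_0}\sum_{e\in\cE_1}\frac{a_e}{L_e}\big(D_ew+S_e\big)_+^2,\\
\Phi_i(w)&=\Psi_{i-1}\Big(\big(|[w]_e|^2/2L_e\big)_{e\in\cE_i}\Big),\\
\Psi_i(S)&=\inf\big\{\Phi_i(w)\;|\;w\in\M_i,\ D_ew+S_e\le0\hbox{ for all }e\in\cE_{i+1}\big\}.
\end{aligned}
\end{equation}
We shall see that $\Psi_i(S)$ is the stretching energy which the first level spends in order to give the slack $\eta_iS$ to level $i+1$. If $S$ is indexed by a larger set of edges, $\Psi_i(S)$ refers to its restriction to $\cE_{i+1}$.

\begin{lemma}\label{LPsi}
The functions $\Psi_i$ and $\Phi_i$ are finite, convex, continuous, and positively homogeneous of degree $2^{i+1}$. The function $\Psi_i$ is nondecreasing in each variable, and $\Psi_i(S)\ge c|S|^{2^{i+1}}$ with $c>0$ for $S\in\R_+^{\cE_{i+1}}$.
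\end{lemma}
\begin{proof}
A large multiple of $z^i$ is admissible in the last line of \eqref{Psi}. Finiteness, monotonicity, convexity and homogeneity follow by induction, and finite convex functions are continuous.

The lower bound for $i=0$ follows from $\sum\sigma^1_eS_e\le\sum\sigma_e^1(D_ew+S_e)_+$. For $i\ge1$ and admissible $w$, Lemma \ref{Llev} gives
$$\sum\sigma_e^{i+1}S_e\le-\sum\sigma_e^{i+1}D_ew\le C\max_{\cN_i}|w|\le C\max_{e\in\cE_i}|[w]_e|,$$
and we conclude by induction.
\end{proof}

Let $\cD(v_\delta)\le C\delta^\kappa$. By Theorem \ref{Tdec} and Lemma \ref{Lerr}, there is a subsequence along which
\begin{equation}\label{conv}
\frac{Z_\delta}\eta\rightharpoonup\overline Z\hbox{ in }L^2(\cS),\quad\zeta_{e,\delta}\to\overline\zeta_e,\quad\frac{S_{e,\delta}}{\eta_{i-1}}\to\overline S_e\hbox{ on }\cE_i,\quad\frac{u_\delta}{\eta_i}\to\overline u^i\hbox{ on }\cN_i
\end{equation}
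for all $i\ge1$. We shall use several times that {\it the range of a linear map on $\X_0$ is closed}.

\begin{lemma}\label{Lcost}
Set $\Sigma=\sum_{e\in\cE_1}\int_ea_e(\overline Z\cdot\Gt)^2$. Then $\Psi_i(\overline S)\le\Sigma$ for all $i\ge0$. If $i\ge1$ and $w\in\M_i$ is equal to $\overline u^i$ on $\cN_i$, then $\Phi_i(w)\le\Sigma$.
\end{lemma}
\begin{proof}
On $\cE_1$ we have $\GR_\delta^T\Gt\to\Gt$ in $L^2$, because $S_{e,\delta}\to0$. Hence $\overline\zeta_e=\int_e\overline Z\cdot\Gt$. By \eqref{H} and closedness of the range, some $w^0\in\X_0$ satisfies $D_ew^0=\overline\zeta_e-\overline S_e$ on $\cE_1$. So
$$\Psi_0(\overline S)\le\sum_{e\in\cE_1}a_e\overline\zeta_e^{\,2}/L_e\le\Sigma.$$

Let $i\ge1$. By \eqref{H}, $|[\overline u^i]_e|^2\le2L_e\overline S_e$ on $\cE_i$. Therefore $\Phi_i(w)\le\Psi_{i-1}(\overline S)$ for every $w$ as in the statement. Now apply the linear map $u\mapsto(u|_{\cN_i},(D_eu)_{e\in\cE_{i+1}})$ to $u_\delta/\eta_i$. We obtain $w^i\in\X_0$, equal to $\overline u^i$ on $\cN_i$, with $D_ew^i=-\overline S_e$ on $\cE_{i+1}$. It belongs to $\M_i$, since $u_\delta=O(\eta_{i-1})$ on $\cN_{i-1}$ and $D_eu_\delta=O(\eta_{i-1})$ on $\cE_i$. Hence $\Psi_i(\overline S)\le\Phi_i(w^i)\le\Psi_{i-1}(\overline S)$.
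\end{proof}

For the upper bounds we need strict inequalities.

\begin{definition}
A {\bf chain} of length $n\ge0$ consists of $\zeta\in\R^\cE$ vanishing outside $\cE_1$, of $w^0\in\X_0$ and of $w^i\in\M_i$ for $1\le i\le n$, such that the margins
$$r_e=\zeta_e-D_ew^{i-1}-\frac{|[w^i]_e|^2}{2L_e},\qquad e\in\cE_i,\quad1\le i\le n,$$
are positive. Its cost is $\sum_ea_e\zeta_e^2/L_e$.
\end{definition}

\begin{lemma}\label{Lchain}
Let $\mu>0$.

(a) For $n\ge1$ and $w\in\M_n$, there is a chain of length $n$ with $w^n=w$ and cost less than $\Phi_n(w)+\mu$.

(b) For $n>j\ge0$ and $S\in\R_+^{\cE_{j+1}}$, there is a chain of length $n$ with $r_e>S_e$ on $\cE_{j+1}$ and cost less than $\Psi_j(S)+\mu$.
\end{lemma}
\begin{proof}
We first show, by induction on $j$, that for all $S$ and $\mu$ there is a chain of length $j$ with cost less than $\Psi_j(S)+\mu$ and $\zeta_e-D_ew^j>S_e$ on $\cE_{j+1}$. By continuity, choose $\widetilde S$ with $\widetilde S_e>S_e$ for all $e$ and $\Psi_j(\widetilde S)<\Psi_j(S)+\mu/2$. Let $w^j$ be almost optimal for $\Psi_j(\widetilde S)$. If $j=0$, take $\zeta_e=(D_ew^0+\widetilde S_e)_+$ on $\cE_1$. If $j\ge1$, apply the induction hypothesis to $(|[w^j]_e|^2/2L_e)_{e\in\cE_j}$.

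This last argument also gives (a). For (b), extend the chain by $w^i=\mu_iz^i$ for $j<i\le n$, choosing $\mu_{j+1},\mu_{j+2},\ldots$ successively, positive and small enough.
\end{proof}

Given a chain and $\xi\to0$, set $\xi_i=\xi^{2^{-i}}$ and $u^\xi=\sum_{i=0}^n\xi_iw^i$. Let $e\in\cE_i$ with $1\le i\le n$. The fields $w^l$ with $l>i$ vanish at both ends of $e$, and $D_ew^i=0$. So the vector $h=[u^\xi]_e-\xi\zeta_e\Gt$ satisfies
\begin{equation}\label{exp}
-\Gt\cdot h=\xi_{i-1}\Big(r_e+\frac{|[w^i]_e|^2}{2L_e}+o(1)\Big),\qquad|\Gt\land h|^2=\xi_{i-1}\big(|[w^i]_e|^2+o(1)\big).
\end{equation}
In the constructions below, $\chi_e\in C_c^\infty(0,L_e)$ satisfies $\int\chi_e=1$ and $\int\chi_e^2\le(1+\mu)/L_e$.

\section{Asymptotic behavior of $m_{\kappa,\delta}$ for $\kappa>2$.}

Here $\eps=\delta^{\kappa-2}$, $\tau=\eps^2$ and $\eta=\delta\eps$. The inextensional displacements form the space
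$$\mathbb{UR}=\big\{(\cU,\theta)\in H^1(\cS;\R^3)^2\;|\;\cU=\theta=0\hbox{ on }\Gamma_0,\quad\cU'=\theta\land\Gt_e\hbox{ on each edge}\big\}.$$
We set $S_e(\cU)=\frac12\int_e|\cU'|^2$. With $j=j(\kappa)$ and $\inf\emptyset=+\infty$, we define
$$\cH_\kappa(\cU)=\begin{cases}
0&\hbox{if }\kappa>3,\\[1mm]
\displaystyle\min_{w\in\X_0}\sum_{e\in\cE}\frac{a_e}{L_e}\big(D_ew+S_e(\cU)\big)^2&\hbox{if }\kappa=3,\\[4mm]
\inf\big\{\Lambda_\kappa\Phi_j(w)\;|\;w\in\M_j,\ D_ew+S_e(\cU)=0\hbox{ for all }e\in\cE\big\}&\hbox{if }2<\kappa<3.
\end{cases}$$
In the last case, $\cH_\kappa(\cU)<\infty$ forces $\cU=0$ on the edges of level $\le j$, by Lemma \ref{Llev}(b).

\begin{theorem}\label{Tplus}
For every skeleton and every $\kappa>2$,
$$\lim_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}=\min_{\mathbb{UR}}\cJ_\kappa,\qquad\hbox{where}\quad\cJ_\kappa(\cU,\theta)=\sum_e\int_eq_e(\theta')+\cH_\kappa(\cU)-\cL(\cU,\GA_\theta).$$
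\end{theorem}
\begin{proof}
{\it Step 1. Lower bound.} Take a sequence $\delta\to0$ and $v_\delta\in\D_\delta$ such that $J_{\kappa,\delta}(v_\delta)\le0$ and $J_{\kappa,\delta}(v_\delta)/\delta^{2\kappa}$ tends to $\liminf m_{\kappa,\delta}/\delta^{2\kappa}$. By Lemma \ref{Lforce} and Theorem \ref{Tdec}, we may assume \eqref{conv} and
$$\frac{\GR_\delta-\GI}\eps\rightharpoonup\GA_\theta,\qquad\frac{\cV_\delta-\varphi}\eps\rightharpoonup\cU\qquad\hbox{weakly in }H^1(\cS).$$
The first limit is antisymmetric because $\GR_\delta^T\GR_\delta=\GI$. Both convergences are uniform. Hence $(\cU,\theta)\in\mathbb{UR}$, $k_\delta/\eps\rightharpoonup\theta'$ in $L^2$, and $S_{e,\delta}/\tau\to S_e(\cU)$.

We apply Lemma \ref{Llow} with $\ell_\delta=1$ on compact subintervals of the edges. The corresponding portions of rods are disjoint for small $\delta$. Letting the intervals increase and using \eqref{work}, we get
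$$\liminf_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}\ge\sum_e\int_e\big(q_e(\theta')+a_e(\overline Z\cdot\Gt)^2\big)-\cL(\cU,\GA_\theta).$$
It remains to show that $\cH_\kappa(\cU)\le\sum_e\int_ea_e(\overline Z\cdot\Gt)^2$. This is obvious if $\kappa>3$.

If $\kappa=3$, then $\tau=\eta$ and $\overline\zeta_e=\int_e\overline Z\cdot\Gt$ on every edge. By \eqref{H} and closedness of the range, some $w\in\X_0$ satisfies $D_ew+S_e(\cU)=\overline\zeta_e$ for all $e$. The Cauchy--Schwarz inequality gives the claim.

If $2<\kappa<3$, then $j\ge1$. By \eqref{scales}, \eqref{H} and Lemma \ref{Lerr},
$$D_eu_\delta/\tau\to-S_e(\cU)\hbox{ on }\cE,\qquad u_\delta/\tau\to0\hbox{ on }\cN_{j-1},\qquad S_e(\cU)=0\hbox{ on }\cE_j.$$
If $\kappa$ is critical, we also have $u_\delta/\tau\to\overline u^j$ on $\cN_j$. Closedness of the range gives $w\in\M_j$ with $D_ew+S_e(\cU)=0$ for all $e$, and with $w=\overline u^j$ on $\cN_j$ in the critical case. Lemma \ref{Lcost} gives $\Lambda_\kappa\Phi_j(w)\le\Sigma$, which proves the claim.

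\medskip
\noindent{\it Step 2. Upper bound.} Let $(\cU,\theta)\in\mathbb{UR}$ with $\cH_\kappa(\cU)<\infty$. We show that $\limsup m_{\kappa,\delta}/\delta^{2\kappa}\le\cJ_\kappa(\cU,\theta)$. The approximation of Lemma \ref{Lapp} changes neither the nodal values nor the $S_e(\cU)$. So we may assume that, on each edge, $\theta$ is smooth and is constant on an interval of length $\lambda>0$ at each end.

Fix $\mu\in\,]0,1[$ and set $\GR^0=\exp(\eps\GA_\theta)$. Its curvature is $\eps\theta'+O(\eps^2)$ in $C^1$, and
\begin{equation}\label{chord}
\int_e\GR^0\Gt=L_e\Gt+\eps[\cU]_e+\tau p_e+O(\eps^3),\qquad p_e=\frac12\int_e\theta\land(\theta\land\Gt),\qquad\Gt\cdot p_e=-S_e(\cU).
\end{equation}

{\it The case $\kappa\ge3$.} Let $w$ be optimal for $\cH_3(\cU)$ if $\kappa=3$, and let $w=0$ otherwise. We give the nodes the displacement $u=\eps\cU+\tau w$ and set
$$\GR_\delta=\GR^0,\qquad\cV_\delta'=\GR^0\Gt+\chi_eh_e,\qquad h_e=L_e\Gt+[u]_e-\int_e\GR^0\Gt.$$
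By the choice of $h_e$, this defines $\cV_\delta\in H^1(\cS;\R^3)$ with nodal displacement $u$. By \eqref{chord}, $|h_e|\le C\tau\le C\eta$ and $\Gt\cdot h_e=\tau(D_ew+S_e(\cU))+o(\tau)$. Lemma \ref{Lup} applies, and letting $\mu\to0$ gives the result.

{\it The case $2<\kappa<3$.} Let $w\in\M_j$ satisfy $D_ew+S_e(\cU)=0$ for all $e$. By Lemma \ref{Lchain}(a) there is a chain of length $j$ with $w^j=w+\mu z^j$ and cost less than $\Phi_j(w^j)+\mu$. Take $\xi=\tau^{2^j}$, so that $\xi_j=\tau$ and $\xi/\eta\to\Lambda_\kappa$. We give the nodes the displacement $u=\eps\cU+u^\xi$ and set
$$h_e=L_e\Gt+[u]_e-\xi\zeta_e\Gt-\int_e\GR^0\Gt.$$
We now bend each edge so that $\int_e\GR\Gt$ changes by exactly $h_e$.

If $e$ has level $i\le j$, then $\cU=0$ and $\GR^0\Gt=\Gt$ on $e$, so $h_e$ satisfies \eqref{exp}. Since $r_e>0$, Lemma \ref{Lbend} applies on $]0,L_e[$ for small $\delta$, with some constant $c>1/(2L_e)$ independent of $\delta$. The bending angle is $O(\xi_i)=o(\eps)$ in $C^2$.

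If $e$ has level $>j$, then $h_e=\tau([w^j]_e-p_e)+o(\tau)$. On $]0,\lambda[$ the vector $\nu=\GR^0\Gt$ is constant, and $\nu=\Gt+O(\eps)$. Hence
$$-\nu\cdot h_e=\tau\big(\mu|D_ez^j|+o(1)\big),\qquad|h_e|^2=O(\tau^2).$$
Lemma \ref{Lbend} applies on $]0,\lambda[$ with $c=1/\lambda$. For small $\delta$ the bending angle is at most $C\sqrt\mu\,\eps$ in $C^2$, where $C$ does not depend on $\mu$.

Let $\GR_\delta$ be the resulting field, and let $\cV_\delta'=\GR_\delta\Gt+\xi\zeta_e\chi_e\Gt$. This defines an elementary pair with nodal displacement $u$, and $\|P_\delta\|_{C^1}=O(\eta)$. The fields $k_\delta/\eps$, $(\GR_\delta-\GI)/\eps$ and $(\cV_\delta-\varphi)/\eps$ differ from $\theta'$, $\GA_\theta$ and $\cU$ by at most $C\sqrt\mu+o(1)$, uniformly. Lemma \ref{Lup} gives
$$\limsup_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}\le\sum_e\int_eq_e(\theta')+\Lambda_\kappa(1+\mu)\big(\Phi_j(w+\mu z^j)+\mu\big)-\cL(\cU,\GA_\theta)+C\sqrt\mu.$$
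We let $\mu\to0$ and take the infimum over $w$.

The two steps show that the limit exists, and that the pair found in Step 1 minimizes $\cJ_\kappa$.
\end{proof}

\begin{remark}
By Step 1, the rescaled displacements and rotations of any family of almost minimizers converge, up to a subsequence, to a minimizer of $\cJ_\kappa$. For $j>d$ we have $\M_j=\X_d$ and $\Phi_j=0$, so the model does not depend on $\kappa\in\,]2,\kappa_d^+[$. If $w\mapsto(D_ew)_e$ maps $\X_0$ onto $\R^\cE$, as it does for a tree with one clamped node, then $d=0$ and the model is linear for all $\kappa>2$.
\end{remark}

\section{Asymptotic behavior of $m_{\kappa,\delta}$ for $1<\kappa<2$.}

Here $\eps=1$, $\tau=\delta^2/\eta^2$ and $\delta/\eta\to0$. Let ${\cal C}$ be the convex hull of $SO(3)$. As in \cite{BG} we set
$$\mathbb{VR}=\big\{(\cV,\GR)\in H^1(\cS;\R^3)\times L^2(\cS;{\cal C})\;|\;\cV=\varphi\hbox{ on }\Gamma_0,\quad\cV'=\GR\Gt_e\hbox{ on each edge}\big\}.$$
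Let $\cT_e$ be the circle of the rotations which fix $\Gt_e$. Let $\mathbb A_j$ be the set of families $(\GR_A)\in SO(3)^\cN$ such that $\GR_A=\GI$ on $\Gamma_0$, and $\GR_{e^\pm}\in\cT_e$ for every edge $e$ of level $\le j$.

For a path $\Theta$ in $SO(3)$ with curvature $k$, we set
$${\sf b}(\Theta)=\int q_e(k),\qquad{\sf s}(\Theta)=\int(1-\Gt_e\cdot\Theta\Gt_e).$$
A dilation of the parameter multiplies ${\sf s}$ by an arbitrary positive factor and divides ${\sf b}$ by the same factor. We define
$$\gamma_e(\GR)=\inf\big\{\sqrt{{\sf b}(\Theta){\sf s}(\Theta)}\;|\;\Theta\in H^1(0,1;SO(3)),\ \Theta(0)=\GR,\ \Theta(1)\in\cT_e\big\}.$$
We have $\sqrt{{\sf b}{\sf s}}\ge c\int|(\Theta\Gt)'||\Theta\Gt-\Gt|$, and we may move $\GR\Gt$ to $\Gt$ along a great circle. Hence
\begin{equation}\label{gam}
c|\GR\Gt_e-\Gt_e|^2\le\gamma_e(\GR)\le C|\GR\Gt_e-\Gt_e|^2.
\end{equation}
The energy of the boundary layers is
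$${\cal B}_j\big((\GR_A)\big)=\inf\Big\{\Psi_j(S)+\sum_{e\in\cE_{j+1}}\frac{\big(\gamma_e(\GR_{e^-})+\gamma_e(\GR_{e^+})\big)^2}{S_e}\;\Big|\;S\in\,]0,\infty[^{\cE_{j+1}}\Big\}.$$

\begin{theorem}\label{Tminus}
Let $1<\kappa<2$ satisfy \eqref{A}, and let $j=j(\kappa)$. For every skeleton,
$$\lim_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}=\min_{\mathbb{VR}}\big\{-\cL_0(\cV-\varphi,\GR-\GI)\big\}+\min_{\mathbb A_j}\big\{\Lambda_\kappa{\cal B}_j\big((\GR_A)\big)-\cL_1\big((\GR_A-\GI)\big)\big\}.$$
\end{theorem}
\begin{proof}
{\it Step 1. Lower bound.} Choose $v_\delta$ as in the proof of Theorem \ref{Tplus}. We may assume \eqref{conv} and that $\GR_\delta\rightharpoonup\GR$ in $L^2$, $\cV_\delta\rightharpoonup\cV$ in $H^1$, and $\GR_\delta(A)\to\GR_A$ at each node. Then $(\cV,\GR)\in\mathbb{VR}$. By \eqref{work}, the rescaled work tends to $\cL_0(\cV-\varphi,\GR-\GI)+\cL_1((\GR_A-\GI))$.

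Theorem \ref{Tdec} gives $\|\GR_\delta'\|^2_{L^2}\le C/\tau$. On an edge of level $\le j$ we have $S_{e,\delta}=o(\tau)$, by Lemma \ref{Lerr} and \eqref{scales}. By interpolation,
$$\|\GR_\delta\Gt-\Gt\|^2_{L^\infty(e)}\le C\big(S_{e,\delta}+(S_{e,\delta}/\tau)^{1/2}\big)\longrightarrow0.$$
So $(\GR_A)\in\mathbb A_j$. Since $\widehat W\ge0$, this proves the lower bound when $\kappa$ is not critical.

Let $\kappa$ be critical. Then $\tau=\eta_j$, and $\delta/\tau\to0$ because $\kappa\ge5/3$. Let $e\in\cE_{j+1}$. Up to a subsequence, $\GR_\delta(\tau\sigma)$ and $\GR_\delta(L_e-\tau\sigma)$ converge weakly in $H^1(0,T)$, for every $T$, to paths $\Theta^-$ and $\Theta^+$ defined on $[0,\infty[$. They satisfy
$$\Theta^\pm(0)=\GR_{e^\pm},\qquad{\sf s}(\Theta^-)+{\sf s}(\Theta^+)\le\overline S_e.$$
There are $T_n\to\infty$ with $\Theta^-(T_n)\Gt\to\Gt$. We stop $\Theta^-$ at $T_n$ and join it to $\cT_e$ by a shortest geodesic in unit time, which adds $o(1)$ to ${\sf b}$ and ${\sf s}$. Thus $\gamma_e(\GR_{e^-})^2\le{\sf b}(\Theta^-){\sf s}(\Theta^-)$, and the same holds at $e^+$. With ${\sf b}_e={\sf b}(\Theta^-)+{\sf b}(\Theta^+)$, the Cauchy--Schwarz inequality gives
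\begin{equation}\label{CS}
\big(\gamma_e(\GR_{e^-})+\gamma_e(\GR_{e^+})\big)^2\le{\sf b}_e\overline S_e.
\end{equation}

We apply Lemma \ref{Llow} with $\ell_\delta=\tau$, for which $\alpha=\delta/\tau$, at distances between $\tau/T$ and $\tau T$ from the ends of the edges of $\cE_{j+1}$. We also apply it with $\ell_\delta=1$ on compact subintervals of the edges of $\cE_1$. These regions are disjoint for small $\delta$. Letting them increase and using Lemma \ref{Lcost}, we obtain
$$\liminf_{\delta\to0}\frac1{\delta^{2\kappa}}\int_{\cS_\delta}\widehat W(\nabla v_\delta)\ge\Psi_j(\overline S)+\sum_{e\in\cE_{j+1}}{\sf b}_e\ge{\cal B}_j\big((\GR_A)\big).$$
For the last inequality, take $S_e=\overline S_e+\mu$ in the definition of ${\cal B}_j$, use \eqref{CS}, and let $\mu\to0$.

\medskip
\noindent{\it Step 2. Upper bound.} Fix $(\cV,\GR)\in\mathbb{VR}$, $(\GR_A)\in\mathbb A_j$ and $\mu\in\,]0,1[$. We use the following standard fact for $M=SO(3)$ and $M=\cT_e$. The smooth $M$-valued maps on an interval, with prescribed constant values near its ends, are weakly dense in the $L^2$ maps with values in the convex hull of $M$. (Approximate by a piecewise constant map, laminate, and insert short transitions.)

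{\it The nodes.} Since $|\GR\Gt|\le1$, the nodal values of $\cV-\varphi$ and the numbers $\int_e(1-\Gt\cdot\GR\Gt)$ satisfy \eqref{H} with $\eta=0$. By Lemma \ref{Lerr}, $\cV=\varphi$ and $\GR\Gt=\Gt$ on the edges of finite level. On these edges $\GR$ therefore takes its values in the convex hull of $\cT_e$. Let $u^*\in\X_d$ be a positive multiple of $z^{d+1}$, so small that $|L_e\Gt_e+[u^*]_e|<L_e$ on every edge of level $\infty$.

If $\kappa$ is critical, let $S$ attain the infimum in ${\cal B}_j$ up to $\mu$. Otherwise let $S=0$. Lemma \ref{Lchain}(b) gives a chain of length $\max(d,j+1)$, with cost less than $\Psi_j(S)+\mu$ and $r_e>S_e$ on $\cE_{j+1}$. We take $\xi=\eta$ and give the nodes the displacement
$$u=(1-\mu)(\cV-\varphi)+\mu u^*+u^\xi.$$
It is equal to $u^\xi$ on $\cN_d$.

{\it An edge of finite level $i$.} Choose smooth paths $\Theta^\pm$ from $\GR_{e^\pm}$ to $\cT_e$, defined on compact intervals starting at $0$ and constant near their ends. We take a constant path when $\GR_{e^\pm}\in\cT_e$, in particular when $i\le j$. Let ${\sf s}_e$ and ${\sf b}_e$ be the sums of ${\sf s}$ and of ${\sf b}$ over the two paths. By dilation we arrange that ${\sf s}_e<r_e$. If $\kappa$ is critical and $i=j+1$, we take almost optimal paths and share $S_e$ between them in proportion to $\gamma_e(\GR_{e^\pm})$. This gives, in addition,
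$${\sf b}_e\le\big(\gamma_e(\GR_{e^-})+\gamma_e(\GR_{e^+})\big)^2/S_e+\mu.$$

Let $\GR^0$ be equal to $\Theta^-(s/\eta_{i-1})$ near $e^-$ and to $\Theta^+((L_e-s)/\eta_{i-1})$ near $e^+$. In between, let it be a smooth $\cT_e$-valued map, independent of $\delta$, weakly close to $\GR$, and equal near the ends to the final values of $\Theta^\pm$. The vector $h=L_e\Gt+[u]_e-\eta\zeta_e\Gt-\int_e\GR^0\Gt$ satisfies \eqref{exp} with $r_e-{\sf s}_e>0$ in place of $r_e$. So Lemma \ref{Lbend} applies on $]0,L_e[$ for small $\delta$. It modifies $\GR^0$ on a fixed compact subset, by an angle which tends to $0$ in $C^2$, and changes $\int_e\GR^0\Gt$ by $h$. We call the result $\GR_\delta$.

{\it An edge of level $\infty$.} On $[\mu L_e,L_e]$, let $\GR_\delta$ be a smooth $SO(3)$-valued map, independent of $\delta$, weakly close to $s\mapsto\GR((s-\mu L_e)/(1-\mu))$. We take it equal to $\GI$ near $\mu L_e$ and to $\GR_{e^+}$ near $L_e$. In order that $\int_e\GR_\delta\Gt=L_e\Gt+[u]_e$, the integral over $[0,\mu L_e]$ must take a prescribed value. If the approximation is good enough and $\delta$ is small, this value is as close as we wish to $\mu(L_e\Gt+[u^*]_e)$, a vector of norm less than $\mu L_e$. Lemma \ref{Lplat} provides $\GR_\delta$ on $[0,\mu L_e]$, going from $\GR_{e^-}$ to $\GI$, with a $C^2$ bound independent of $\delta$.

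{\it Conclusion.} Set $\cV_\delta'=\GR_\delta\Gt+\eta\zeta_e\chi_e\Gt$. Since $\delta/\eta_{i-1}\to0$, this defines an elementary pair with nodal displacement $u$, and $\GR_\delta(A)=\GR_A$. Outside the layers, $k_\delta$ is bounded in $C^1$. In a layer of level $i$ we have $|k_\delta|\le C/\eta_{i-1}$ and $|k_\delta'|\le C/\eta_{i-1}^2$, on a length $O(\eta_{i-1})$. The layers are nonconstant only for $i>j$, and then $\eta_{i-1}\ge\tau$. So the hypotheses of Lemma \ref{Lup} hold, and
$$\frac1{\eta^2}\int_eq_e(\delta k_\delta)=\frac\tau{\eta_{i-1}}{\sf b}_e+o(1)\qquad\hbox{for }e\in\cE_i.$$
This quantity tends to $0$ unless $\kappa$ is critical and $i=j+1$. The edges of level $\infty$ contribute $o(1)$. The stretching term is at most $(1+\mu)(\Psi_j(S)+\mu)$.

Finally, $\cV_\delta$ is obtained from $\GR_\delta$ by integration up to $O(\eta)$, so the term $\cL_0$ depends continuously on the weak limit of $\GR_\delta$. We let $\delta\to0$, then refine the weak approximations, and then let $\mu\to0$. This gives
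$$\limsup_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}\le-\cL_0(\cV-\varphi,\GR-\GI)+\Lambda_\kappa{\cal B}_j\big((\GR_A)\big)-\cL_1\big((\GR_A-\GI)\big).$$
Together with Step 1, this proves the theorem and shows that both minima are attained.
\end{proof}

When all the $G_A$ vanish, the second minimum is $0$ and we recover \cite[Theorem 8.1]{BG}. The next result shows that \eqref{A} cannot be dropped.

\begin{prop}\label{Pinf}
If $1<\kappa<3/2$ and some $G_A$ is not zero, then $m_{\kappa,\delta}/\delta^{2\kappa}\to-\infty$.
\end{prop}
\begin{proof}
Choose a closed ball $B\subset\cJ_A$ with $p=\int_BG_A\ne0$, and let $T>0$. Let $O$ be a thin neighborhood of the union of $B$ and of the segment from its center to $Tp$. Shrinking $B$ and sliding it along the segment, we get a smooth orientation preserving diffeomorphism $\psi$ of $\R^3$. It is the identity outside $O$ and maps $B$ into $B(Tp;1)$. If $O$ is thin enough,
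$$\int_{\cJ_A}G_A\cdot(\psi-I_d)\ge T|p|^2-C,$$
with $C$ independent of $T$.

For small $\delta$, the deformation $v(x)=A+\delta\psi((x-A)/\delta)$ belongs to $\D_\delta$. Its elastic energy is $O(\delta^3)=o(\delta^{2\kappa})$. The work of the forces is $\delta^{2\kappa}\big(\int G_A\cdot(\psi-I_d)+o(1)\big)$. We let $\delta\to0$ and then $T\to\infty$.
\end{proof}

\section{Occurrence of the thresholds.}

We say that $\kappa_0$ is a threshold if there are data $f,g^{(\Gn)},g^{(\Gb)},F_A,G_A$ for which $m_\kappa$ takes three different values: one slightly below $\kappa_0$, one at $\kappa_0$, and one slightly above.

\begin{prop}
For every skeleton of depth $d$, the exponents $\kappa_0^+,\ldots,\kappa_{d-1}^+$ are thresholds. For every $d\ge1$ there is a planar skeleton of depth $d$ for which $\kappa_0^-,\ldots,\kappa_{d-1}^-$ are also thresholds.
\end{prop}
\begin{proof}
{\it Step 1.} Let $j<d$ and $e_0\in\cE_{j+1}$. On each edge of level $>j$, choose a nonzero, smooth, compactly supported $\cU$ orthogonal to the edge. If $j\ge1$, normalize it by $S_e(\cU)=-D_ez^j$. Set $\cU=0$ on the other edges, and $\theta=\Gt\land\cU'$. Take $f=\cU$ on $e_0$, and let all other loads be zero.

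Slightly below $\kappa_j^+$, the admissible displacements vanish on $e_0$, so $m_\kappa=0$. At $\kappa_j^+$, the number $\cH_\kappa(\cU)$ is finite and $\cH_\kappa$ is homogeneous of degree $2^{j+2}$. Hence $\cJ_\kappa(t\cU,t\theta)<0$ for small $t>0$, and $m_\kappa<0$.

A minimizer $\cU^*$ at $\kappa_j^+$ thus does not vanish on $e_0$. By Lemma \ref{Llev}(b), $S(\cU^*)$ is not zero on $\cE_{j+1}$. Lemma \ref{LPsi} gives $\cH_\kappa(\cU^*)\ge\Psi_j(S(\cU^*))>0$. Slightly above $\kappa_j^+$ we have $\cH_\kappa(\cU^*)=0$, so $m_\kappa$ is strictly smaller there.

\medskip
\noindent{\it Step 2.} Let $\Gt_i=\Ge_1$ for odd $i$ and $\Gt_i=\Ge_2$ for even $i$, where $(\Ge_1,\Ge_2,\Ge_3)$ is the canonical basis. Set $A_0=0$ and $A_i=A_{i-1}+\Gt_i$. The skeleton is the union of the segments
$$\Delta_i=[A_{i-1},A_{i-1}+2\Gt_i],\qquad1\le i\le d,$$
each cut at its midpoint $A_i$. We clamp $A_0$ and the final end of each $\Delta_i$.

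Suppose that the levels below $i$ are $\Delta_1,\ldots,\Delta_{i-1}$. A positive constant on $\Delta_i$ is a tension of rank $i$. For $l\ge i$, equilibrium at $A_l$ in the direction $\Gt_{l+1}$ forces any tension of rank $i$ to vanish on the first half of $\Delta_{l+1}$. Equilibrium at $A_{l+1}$ then forces it to vanish on the second half. So $\cE_i$ consists of the two halves of $\Delta_i$, and the depth is $d$.

Let $j<d$, $A=A_{j+1}$ and $\Gt=\Gt_{j+1}$. As the only load, take for $G_A(z)$ the multiple of $(\Gt\cdot z)\Ge_3{\bf 1}_{|z|<1}$ for which $\cL_1=\Ge_3\cdot\GR_A\Gt$. Slightly above $\kappa_j^-$ we must have $\GR_A\Gt=\Gt$, so $m_\kappa=0$. Slightly below, $\GR_A$ is free, so $m_\kappa=-1$.

At $\kappa_j^-$, \eqref{gam} and Lemma \ref{LPsi} show that ${\cal B}_j>0$ when $\GR_A\Gt=\Ge_3$. Since the minimum is attained, $m_\kappa>-1$. Now let $\GR_A$ turn $\Gt$ towards $\Ge_3$ by a small angle $t$, and let the other nodal rotations be $\GI$. The choice $S_e=t^2$ gives ${\cal B}_j\le Ct^2$, while $\cL_1=\sin t$. So $m_\kappa<0$.
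\end{proof}

\begin{remark}
For the skeleton of Step 2 the models are explicit. Let $a$ be the coefficient $a_e$ on $\Delta_1$. By induction in \eqref{Psi}, $\Psi_j(S_1,S_2)=\frac a2(S_1+S_2)_+^{2^{j+1}}$ for $j<d$. For $i\ge2$, the two numbers $D_ew$ on $\Delta_i$ can be prescribed freely through $\Gt_i\cdot w(A_{i-1})$ and $\Gt_i\cdot w(A_i)$. So at $\kappa=\kappa_j^+$ the constraint is $\cU=0$ on $\Delta_1\cup\dots\cup\Delta_j$, and
$$\cH_\kappa(\cU)=\frac a2\Big(\frac12\int_{\Delta_{j+1}}|\cU'|^2\Big)^{2^{j+1}}.$$
\end{remark}

\section{Appendix}

The first lemma changes the chord of a straight piece of rod. Any constant above the optimal one, $1/(2\lambda)$, is allowed; this is what the critical exponents require.

\begin{lemma}\label{Lbend}
Let $I$ be an open interval of length $\lambda$, and let $c>1/(2\lambda)$. There are a compact set $K\subset I$ and constants $C,r_0>0$ with the following property. Let $\GR:I\to SO(3)$ be smooth, with $\GR\Gt$ equal to a constant $\nu$ on $K$. Let $h=-r\nu+h_\perp$, where $h_\perp\cdot\nu=0$ and $c|h_\perp|^2\le r\le r_0$. Then there are a unit vector $m$ and a smooth function $\phi$ supported in $K$ such that
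$$\|\phi\|_{C^2}\le C\sqrt r,\qquad\int_I\big(\exp(\phi\GA_m)\GR-\GR\big)\Gt=h.$$
The curvature of $\exp(\phi\GA_m)\GR$ is $k+\phi'\GR^Tm$, where $k$ is that of $\GR$.
\end{lemma}
\begin{proof}
Choose $\psi_1\in C_c^\infty(I)$ with $\int\psi_1=1$ and $\frac12\int\psi_1^2<c$. Choose a nonzero $\psi_2\in C_c^\infty(I)$, odd about some point, whose support is disjoint from that of $\psi_1$. Let $K$ be the union of the two supports.

Take $m$ orthogonal to $\nu$ with $h_\perp=|h_\perp|\,m\land\nu$, and set $\phi=\alpha\psi_1+\beta\psi_2$. We need
$$\int\sin\phi=|h_\perp|,\qquad\int(1-\cos\phi)=r.$$
The first equation does not involve $\beta$ and has a solution $\alpha=|h_\perp|+O(|h_\perp|^3)$. If $r_0$ is small, then $\int(1-\cos\alpha\psi_1)\le c|h_\perp|^2\le r$. The function $\beta\mapsto\int(1-\cos\beta\psi_2)$ is continuous and comparable to $\beta^2$ near $0$. So the second equation has a solution $\beta\in[0,C\sqrt r]$. The formula for the curvature follows by differentiation.
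\end{proof}

\begin{lemma}\label{Lapp}
Every $\theta\in H^1(0,L;\R^3)$ is the limit in $H^1$ of smooth fields which are constant near both ends, and which have the same end values and the same integrals $\int\theta\land\Gt$ and $\int|\theta\land\Gt|^2$ as $\theta$.
\end{lemma}
\begin{proof}
The component along $\Gt$ is approximated in the usual way. Let $p$ be the component orthogonal to $\Gt$. If it is constant, we keep it. Otherwise there is $\psi\in C_c^\infty(0,L;\Gt^\perp)$ with $\int\psi=0$ and $\int p\cdot\psi\ne0$.

Take smooth $p_n\to p$ with values in $\Gt^\perp$, constant near the ends, with the end values of $p$. Adding small multiples of a fixed bump function, we obtain $\int p_n=\int p$. For large $n$, the quadratic equation $\int|p_n+t\psi|^2=\int|p|^2$ has a root $t_n\to0$. We use $p_n+t_n\psi$.
\end{proof}

\begin{lemma}\label{Lplat}
Let $\GR_0,\GR_1\in SO(3)$ and $c\in\R^3$ with $|c|<\lambda$. For every $\widetilde c$ in some neighborhood of $c$, there is a smooth $\GR:[0,\lambda]\to SO(3)$ with $\int_0^\lambda\GR\Gt=\widetilde c$. These maps are equal to $\GR_0$ and $\GR_1$ on fixed neighborhoods of $0$ and $\lambda$, and they are uniformly bounded in $C^2$.
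\end{lemma}
\begin{proof}
The point $c/\lambda$ is interior to a tetrahedron whose vertices are unit vectors $\Theta_1\Gt,\ldots,\Theta_4\Gt$, with $\Theta_l\in SO(3)$. Fix five smooth transitions, constant near their ends, which join $\GR_0,\Theta_1,\ldots,\Theta_4,\GR_1$ in this order. Let $\alpha$ be their total length. Their contribution $c_\alpha$ to the integral satisfies $|c_\alpha|\le\alpha$.

If $\alpha$ is small and $\widetilde c$ is close to $c$, the point $(\widetilde c-c_\alpha)/(\lambda-\alpha)$ lies in the tetrahedron. Let $\beta_1,\ldots,\beta_4$ be its barycentric coordinates. Between the transitions we insert intervals of length $(\lambda-\alpha)\beta_l$ on which $\GR=\Theta_l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} D. Blanchard, G. Griso, Asymptotic behavior of structures made of straight rods, J. Elasticity 108 (2012), 85--118; arXiv:1010.3614.
\bibitem{BG2} D. Blanchard, G. Griso, Decomposition of deformations of thin rods. Application to nonlinear elasticity, Anal. Appl. 7 (2009), 21--71.
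\bibitem{BW} J. Borwein, H. Wolkowicz, Regularizing the abstract convex program, J. Math. Anal. Appl. 83 (1981), 495--530.
\bibitem{Co} R. Connelly, Rigidity and energy, Invent. Math. 66 (1982), 11--33.
\bibitem{CG} R. Connelly, S. J. Gortler, Iterative universal rigidity, Discrete Comput. Geom. 53 (2015); arXiv:1401.7029.
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, A hierarchy of plate models derived from nonlinear elasticity by $\Gamma$-convergence, Arch. Ration. Mech. Anal. 180 (2006), 183--236.
\bibitem{Gr} G. Griso, Asymptotic behavior of structures made of curved rods, Anal. Appl. 6 (2008); arXiv:1109.1907.
\bibitem{LP} M. Lewicka, M. R. Pakzad, The infinite hierarchy of elastic shell models: some recent results and a conjecture, Fields Inst. Commun. 64 (2013), 407--420; arXiv:0907.1585.
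\bibitem{Mi} T. Miura, Elastic curves and phase transitions, Math. Ann. 376 (2020); arXiv:1710.05890.
\bibitem{MM1} M. G. Mora, S. M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, Calc. Var. Partial Differential Equations 18 (2003), 287--305.
\bibitem{MM2} M. G. Mora, S. M\"uller, A nonlinear model for inextensible rods as a low energy $\Gamma$-limit of three-dimensional nonlinear elasticity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 271--293.
\bibitem{RW} B. Roth, W. Whiteley, Tensegrity frameworks, Trans. Amer. Math. Soc. 265 (1981), 419--446.
\bibitem{Sc} L. Scardia, Asymptotic models for curved rods derived from nonlinear elasticity by $\Gamma$-convergence, Proc. Roy. Soc. Edinburgh Sect. A 139 (2009); arXiv:0803.0927.
\bibitem{St} J. F. Sturm, Error bounds for linear matrix inequalities, SIAM J. Optim. 10 (2000), 1228--1248.
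\bibitem{TV} J. Tamba\v ca, I. Vel\v ci\'c, Derivation of the nonlinear bending-torsion model for a junction of elastic rods, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012); arXiv:1102.2649.
\end{thebibliography}
\end{document}
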